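\documentclass[a4paper,10pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\mathbb R^d}}
\newcommand{\T}{\mathcal T}
\newcommand{\fL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathfrak f}
\newcommand{\cG}{\mathfrak g}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\smallskip\par\noindent$\diamond$ \textit{Step #1. #2.}\ }
\newcommand{\prt}[1]{\smallskip\par\noindent$\diamond$ \textit{Part} (\textit{#1}).\ }

\title{Fully nonlinear mean field games with arbitrary L\'evy noise}
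\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and uniqueness for mean field games in which the players control the drift and the time change rate of a L\'evy process. Nothing is assumed about the ellipticity, order, symmetry, or moments of the process. The Hamiltonian is convex, locally $C^{1,1}$, and has positive derivative in the L\'evy term, the couplings are smoothing, and the initial distribution is any probability density. Uniqueness needs only non-strict monotonicity. We also treat convex Hamiltonians depending on the gradient, a partial Hessian, and several L\'evy operators whose jumps are symmetric up to finite variation. Solutions need not be classical, and no elliptic regularity theory is used. The main step is to show that the optimally controlled distribution is unique for almost every starting point.
\end{abstract}

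\maketitle

\section{Introduction}

We study mean field games in which the players control their own noise, and show that they are well posed whichever L\'evy process generates that noise. Mean field games \cite{LL,HMC} describe Nash equilibria among a continuum of small players. A backward Hamilton--Jacobi--Bellman equation gives the value $u$ of a typical player, and a forward Fokker--Planck equation moves the distribution $m$ of the players along the optimal feedback. Chowdhury, Jakobsen, and Krupski \cite{CJK} proposed a model where each player chooses the speed at which to run through a L\'evy process with generator $\fL$, and possibly a drift. With $\T=(0,T)$, it leads to the fully nonlinear system
\begin{equation}\label{eq:one}
\left\{\begin{aligned}
&-\dt u=H(\nabla u)+F(\fL u)+\cF(m)&&\text{on }\T\times\X,\\
&\dt m+\dv\big(\nabla H(\nabla u)\,m\big)=\fL^*\big(F'(\fL u)\,m\big)&&\text{on }\T\times\X,\\
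&u(T)=\cG(m(T)),\qquad m(0)=m_0&&\text{on }\X.
\end{aligned}\right.
\end{equation}

The model makes sense for every L\'evy operator, but its well-posedness is known for few of them. In \cite{CJK} it is reduced to five conditions on the uncoupled equations, which include classical solvability of the first and uniqueness for the second. These are verified by Schauder theory for non-degenerate local operators and for kernels comparable near the origin to that of a fractional Laplacian. With a controlled drift, the order has to exceed one. The sequel \cite{CJK2} treats jump operators of order less than one and allows $F'$ to vanish, with uniqueness for orders up to about $0.31$. A theory of classical solutions cannot cover all L\'evy operators, because already for $\fL=\partial_x$ the Bellman equation forms shocks.

Games with controlled local diffusion are studied in \cite{IR,MZZ,SS}, and by the stochastic maximum principle in \cite{BHTY}. Relaxed equilibria exist in great generality \cite{Lacker}, but that theory gives neither the feedback formula nor uniqueness. For uncontrolled noise, see \cite{EJ} for non-degenerate L\'evy operators of order greater than one, \cite{CSS} for degenerate diffusions, and \cite{Card} for first order games.

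Our first objective is to solve \eqref{eq:one} for \emph{every} L\'evy operator. The second is to treat players with many controls, that is, the system
\begin{equation}\label{eq:mfg}
\left\{\begin{aligned}
&-\dt u=\cH(\Lambda u)+\cF(m),&&u(T)=\cG(m(T)),\\
&\dt m=\Lambda^*\big(D\cH(\Lambda u)\,m\big),&&m(0)=m_0,
\end{aligned}\right.
\end{equation}
where $\Lambda u=(\nabla u,\ \sigma_0^TD^2u\,\sigma_0,\ \fL_1u,\dots,\fL_ku)$ and the matrix $\sigma_0$ has any rank.

In place of regularity theory we use an estimate that comes from optimality. The value function is semiconvex, and this is enough to define the feedback $b=D\cH(\Lambda u)$ almost everywhere. Testing translates of $u$ against an optimal distribution $m$ shows that $b$ has one derivative in $L^2(m)$, although $b$ may jump where $m$ vanishes. We prove that this weighted information gives both absolute continuity and uniqueness of $m$. Asymmetric jumps of infinite variation produce a commutator which the estimate does not control. For \eqref{eq:one} we remove it by solving the Bellman equation for $\fL u$. The Fokker--Planck equation then becomes a stationary equation in space-time in which $\fL$ has a constant coefficient.

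Several ingredients are known. Semiconvex solutions go back to Douglis and Kruzhkov, see \cite{CS}. We construct them with Nisio's scheme \cite{Nisio} and compare them by Jensen's argument \cite{Jensen}. The formulation of control problems through measures is that of \cite{FV}. Weighted second order estimates appear in \cite{Evans,GM}, and inverting the clock is classical for time changes \cite[Chapter 6]{EK}. Our commutator arguments descend from \cite{DPL,Amb,LBL,Fig}, where the regularity of the coefficients is measured with respect to the Lebesgue measure. Ratios of solutions are used in \cite{BKRS}, and positive mollifiers in \cite[\S8.1]{AGS}.

The new results are:
\begin{enumerate}[(1)]
\item Well-posedness of \eqref{eq:one} for all L\'evy operators (Theorem \ref{thm:one}).
\item Well-posedness of \eqref{eq:mfg} without ellipticity (Theorem \ref{thm:general}).
\item Uniqueness of the optimally controlled distribution for almost every starting point, and its absolute continuity when $m_0$ has a density (Theorem \ref{thm:control}).
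\item Examples showing the role of the two hypotheses on the derivative of the Hamiltonian (Proposition \ref{prop:examples}).
\end{enumerate}

Section \ref{sec:main} states the results and Section \ref{sec:control} describes the control problem. Section \ref{sec:prelim} collects tools. The two equations are studied in Sections \ref{sec:hjb} and \ref{sec:fp}, and are coupled in Section \ref{sec:mfg}. The appendices contain a technical proof and the examples.

\section{Main results}\label{sec:main}

\subsection{Assumptions and solution concepts}
The L\'evy operator with triplet $(c,\sigma,\nu)$ is
\[
\fL\phi(x)=c\cdot\nabla\phi+\tr(\sigma\sigma^TD^2\phi)+\int\big(\phi(x+z)-\phi(x)-\mathbf 1_{B_1}(z)\,z\cdot\nabla\phi(x)\big)\,\nu(dz),
\]
where $c\in\X$, $\sigma\in\R^{d\times d}$, and $\nu\ge0$ is a measure on $\X\setminus\{0\}$ with $\int(1\wedge|z|^2)\,d\nu<\infty$. In \eqref{eq:mfg}, $\fL_i$ is the L\'evy operator with triplet $(c_i,\sigma_i,\nu_i)$, and $\sigma_0\in\R^{d\times d_0}$. We allow $d_0=0$ and $k=0$. The argument of $\cH$ is written $\xi=(p,X,\ell)$, where $X$ is a symmetric $d_0\times d_0$ matrix and $\ell\in\R^k$.

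We need two classes of data:
\begin{align*}
\cR_0&=\big\{(f,g): f\in C([0,T],C_b(\X)),\ \textstyle\sup_t\|f(t)\|_{C^2_b}+\|g\|_{C^2_b}<\infty\big\},\\
\cR_1&=\big\{(f,g): f\in \mathrm{Lip}([0,T],C^2_b(\X)),\ \textstyle\sup_t\|f(t)\|_{C^4_b}+\|g\|_{C^4_b}<\infty\big\}.
\end{align*}
Measures carry the bounded-Lipschitz norm, and curves of measures the corresponding uniform norm. Let $\mathcal C$ be the set of curves of probability measures on $[0,T]$ which are Lipschitz in the dual norm of $C^2_b(\X)$. Our assumptions are:
\begin{description}
\item[(A1)] $\cH$ is convex, and $D\cH$ is bounded and Lipschitz;
\item[(A2)] $D_X\cH\ge\kappa I$ and $\partial_{\ell_i}\cH\ge\kappa$ for some $\kappa>0$ and all $i$;
\item[(A3)] $m_0$ is an absolutely continuous probability measure;
\item[(A4)] $m\mapsto(\cF(m),\cG(m(T)))$ maps $\mathcal C$ into a class $\cR$ and is continuous for the supremum norm;
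\item[(A5)] for $m_1,m_2\in\mathcal C$,
\begin{align*}
&\int_0^T\!\!\int\big(\cF(m_1)-\cF(m_2)\big)\,d(m_1-m_2)\,dt\le0,\\
&\int\big(\cG(m_1(T))-\cG(m_2(T))\big)\,d(m_1-m_2)(T)\le0.
\end{align*}
\end{description}
The operators and the class $\cR$ satisfy one of two alternatives:
\begin{description}
\item[(L$'$)] $\Lambda=(\nabla,\fL)$ for an arbitrary L\'evy operator $\fL$, and $\cR=\cR_1$;
\item[(L$''$)] $\nu_i=\nu_i^s+\nu_i^f$ for every $i$, where both measures are non-negative, $\nu_i^s$ is symmetric, and $\int(1\wedge|z|)\,d\nu_i^f<\infty$; and $\cR=\cR_0$.
\end{description}

\begin{remark}
(\textit{a}) Condition (A2) says that a player cannot switch off a source of noise. It is not an ellipticity condition, since $\sigma_0$ and the $\fL_i$ may degenerate or vanish.

(\textit{b}) The couplings $\cF(m)(t)=-\varrho*\varrho*m(t)$ and $\cG(\mu)=-\varrho*\varrho*\mu$, with $\varrho\in C_c^\infty$ even, satisfy (A4) and (A5). So do couplings in $\cR$ that do not depend on $m$.

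(\textit{c}) Condition (L$''$) holds for local operators, for all symmetric L\'evy measures, however singular, for all jumps of finite variation, and for the asymmetric CGMY measures.
\end{remark}

Let $\mathcal U$ consist of the bounded Lipschitz functions $u$ on $[0,T]\times\X$ which are semiconvex in $x$, uniformly in $t$, and satisfy $\Lambda u\in L^\infty$ in the sense of distributions. A \emph{strong solution} of
\begin{equation}\label{eq:hjb}
-\dt u=\cH(\Lambda u)+f,\qquad u(T)=g,
\end{equation}
is a function $u\in\mathcal U$ satisfying the terminal condition and, almost everywhere, the equation. A weakly continuous curve $m$ of finite non-negative measures \emph{solves the Fokker--Planck equation} with a bounded Borel coefficient $\beta$ if
\begin{equation}\label{eq:fp}
\int\phi\,dm(t_2)-\int\phi\,dm(t_1)=\int_{t_1}^{t_2}\!\!\int\beta\cdot\Lambda\phi\,dm(t)\,dt
\end{equation}
for all $t_1<t_2$ and $\phi\in C^2_b(\X)$. By cutting off and mollifying, it is enough to test with $\phi\in C_c^\infty$.

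\begin{definition}\label{def:sol}
A pair $(u,m)\in\mathcal U\times\mathcal C$ is a \emph{solution} of \eqref{eq:mfg} if $u$ is a strong solution of \eqref{eq:hjb} with data $(\cF(m),\cG(m(T)))$, every $m(t)$ is absolutely continuous, $m(0)=m_0$, and \eqref{eq:fp} holds with $\beta=D\cH(\Lambda u)$.
\end{definition}

Problem \eqref{eq:one} is the case $\Lambda=(\nabla,\fL)$, $\cH(p,\ell)=H(p)+F(\ell)$.

\subsection{Well-posedness for an arbitrary L\'evy operator}

\begin{theorem}\label{thm:one}
Let $\fL$ be any L\'evy operator. Let $H\in C^{1,1}_{\rm loc}(\X)$ and $F\in C^{1,1}_{\rm loc}(\R)$ be convex, with $F'>0$. Assume {\rm(A3)}, {\rm(A4)} with $\cR=\cR_1$, and that $\cF(m)(t)$ and $\cG(m(T))$ are bounded in $C^2_b$, uniformly in $t$ and $m\in\mathcal C$. Then
\begin{enumerate}[(i)]
\item problem \eqref{eq:one} has a solution;
\item if {\rm(A5)} holds, the solution is unique.
\end{enumerate}
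\end{theorem}

The theorem includes $H=0$, quadratic $H$, and the entropic cost $F(\ell)=e^\ell$. When $\fL=0$ it describes a first order game.

\subsection{General well-posedness theory}

\begin{theorem}\label{thm:general}
Assume {\rm(L$'$)} or {\rm(L$''$)}, and {\rm(A1)--(A4)}. Then
\begin{enumerate}[(i)]
\item problem \eqref{eq:mfg} has a solution;
\item if {\rm(A5)} holds, the solution is unique.
\end{enumerate}
\end{theorem}

For example, the players may control the full diffusion matrix in some of the variables and only the drift in the others. They may also run a separate clock for each operator $-(-\partial_{x_i}^2)^{s_i}$, with any $s_i\in(0,1]$.

Both theorems rest on a result about a single player. Let $A$ be the closed convex hull of the range of $D\cH$, and $\cH^*$ the Legendre transform. A \emph{flow} is a pair $(m,\beta)$ satisfying \eqref{eq:fp}, with $\beta$ taking values in $A$. Its gain is
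\[
J(m,\beta)=\int_0^T\!\!\int\big(f-\cH^*(\beta)\big)\,dm(t)\,dt+\int g\,dm(T).
\]
A flow is \emph{optimal} if it maximises $J$ among the flows with the same initial measure.

\begin{theorem}\label{thm:control}
Assume {\rm(L$'$)} or {\rm(L$''$)}, {\rm(A1)}, {\rm(A2)}, and let $(f,g)\in\cR$. Then \eqref{eq:hjb} has a unique strong solution $u$, and optimal flows exist from every initial measure. Moreover:
\begin{enumerate}[(i)]
\item There is a Lebesgue null set $E\subset\X$ such that, if $m_0(E)=0$, all optimal flows from $m_0$ have the same curve $m$.
\item If $m_0$ is absolutely continuous, then so is every $m(t)$, and $m$ is the only non-negative $L^1$ solution of \eqref{eq:fp} with $\beta=D\cH(\Lambda u)$ and $m(0)=m_0$.
\end{enumerate}
\end{theorem}

Part (\textit{i}) is classical for deterministic control, where $E$ is the set of shocks and is in general not empty \cite{CS}. By part (\textit{ii}), the uniqueness in Theorem \ref{thm:general} extends to relaxed equilibria, meaning flows that are optimal for the data they generate.

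\subsection{Limits of the theory}

\begin{proposition}\label{prop:examples}
Let $d=1$ and $H=0$. In each of the following cases there are data $(f,g)\in\cR_0$, independent of $m$, for which \eqref{eq:hjb} has a classical solution.
\begin{enumerate}[(i)]
\item For $\fL=\partial_x$ and every $\gamma\in(0,1)$, there is a convex $F\in C^{1,\gamma}$ with $1\le F'\le3$ such that, for every positive density $m_0$, the Fokker--Planck equation has two measure-valued solutions. Both are optimal.
\item For $\fL=\partial_x^2$, there is $F$ satisfying {\rm(A1)} and $F'\ge0$ such that, for large $T$, problem \eqref{eq:one} has no solution in the sense of Definition \ref{def:sol}.
\end{enumerate}
\end{proposition}

Thus the Lipschitz bound in (A1) and the positivity in (A2) cannot simply be dropped from Theorem \ref{thm:control}. Part (\textit{i}) also shows that the basic assumptions of \cite{CJK}, which allow H\"older $F'$, do not by themselves imply uniqueness in the solution class used there.

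For the operators it treats, \cite{CJK} allows singular $m_0$ and rougher data, so its theorems are not special cases of ours. We also leave open the case where a controlled operator with asymmetric jumps of infinite variation is combined with further controlled noise.

\section{The control problem}\label{sec:control}

Until Section \ref{sec:mfg} we assume (A1) and (A2). The set $A$ is compact, and we fix $K$ with $|a|\le K$ on $A$. We write $a=(a',a'',a_1,\dots,a_k)$. For $a\in A$ we have $a''\ge\kappa I$ and $a_i\ge\kappa$, so $\fL^a=a\cdot\Lambda$ is a L\'evy operator. Its semigroup is denoted by $P^a_t$. We have $\|\Lambda\phi\|_\infty\le C\|\phi\|_{C^2_b}$. Splitting the jumps at a large radius also gives
\begin{equation}\label{eq:dilate}
\lim_{\delta\to0}\|\Lambda[\phi(\delta\,\cdot)]\|_\infty=0\qquad\text{for }\phi\in C^2_b.
\end{equation}

\subsection{Controlled processes}
A controlled process is an adapted c\`adl\`ag process $Y$ with a progressive $A$-valued control $\alpha$ such that $\phi(Y_t)-\int_0^t\fL^{\alpha_s}\phi(Y_s)\,ds$ is a martingale for all $\phi\in C^2_b$. The time changed L\'evy processes of \cite[Section 3]{CJK} are of this form. The player maximises
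\[
\mathbb E\Big[\int_0^T\big(f(t,Y_t)-\cH^*(\alpha_t)\big)\,dt+g(Y_T)\Big].
\]
The laws $m(t)$ of $Y_t$ and the function $\beta(t,x)=\mathbb E[\alpha_t\,|\,Y_t=x]$ form a flow. By Jensen's inequality, $J(m,\beta)$ is at least the gain of the process. Conversely, the proof of Theorem \ref{thm:hjb} produces processes whose gains tend to $\max J$. Hence Theorem \ref{thm:control} determines the time marginals of every optimal process.

\subsection{Compactness of flows}
We add flows by adding $m$ and $\beta m$. Since $\cH^*$ is convex, the gain of a sum is at least the sum of the gains.

\begin{lemma}\label{lem:compact}
Every sequence of flows with a common initial measure has a subsequence for which $m$ converges uniformly in time and $\beta m$ converges weakly. The limit is a flow, and $\iint\cH^*(\beta)\,dm\,dt$ is lower semicontinuous under this convergence.
\end{lemma}

\begin{proof}
Test \eqref{eq:fp} with $\phi(\delta\,\cdot)$, where $0\le\phi\le1$, $\phi=0$ on $B_1$, and $\phi=1$ outside $B_2$. By \eqref{eq:dilate}, the measures $m(t)$ are uniformly tight. Testing with Lipschitz functions mollified at scale $|t-s|^{1/2}$ gives
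\begin{equation}\label{eq:holder}
\|m(t)-m(s)\|\le C|t-s|^{1/2}.
\end{equation}
The theorems of Prokhorov and Arzel\`a--Ascoli give the subsequence. The limit is a flow because \eqref{eq:fp} is linear in $(m,\beta m)$ and $A$ is closed and convex. Finally, $\iint\cH^*(\beta)\,dm\,dt$ is the supremum of $\iint(\beta\cdot\xi-\cH(\xi))\,dm\,dt$ over bounded continuous functions $\xi$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We write $\delta_z\phi=\phi(\cdot+z)-\phi$, and $\eta_\eps$ for a standard mollifier supported in $B_\eps$. Constants $C$ do not depend on $\eps$.

\subsection{Convex and semiconvex functions}
If $D\cH$ has Lipschitz constant at most $1/(2c_0)$, then
\begin{equation}\label{eq:bregman}
\mathcal B(a,\xi):=\cH(\xi)+\cH^*(a)-a\cdot\xi\ge c_0|a-D\cH(\xi)|^2,
\end{equation}
and $\mathcal B(D\cH(\xi),\xi)=0$. To see the inequality, bound $\cH^*(a)$ from below using the point $\xi+2c_0(a-D\cH(\xi))$.

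By Alexandrov's theorem, a semiconvex function has a second order Taylor expansion at almost every point. If the function is bounded, then $\Lambda$ can be evaluated pointwise there. The next lemma is proved in Appendix \ref{app:technical}.

\begin{lemma}\label{lem:point}
Let $w$ be bounded and Lipschitz on $\X$, with a second order Taylor expansion at $x$. Then $\Lambda(w*\eta_\eps)(x)\to\Lambda w(x)$. Moreover, there are $\phi\in C_b^\infty$ with $\phi\ge w$, $\phi(x)=w(x)$, and $\Lambda\phi(x)$ arbitrarily close to $\Lambda w(x)$.
\end{lemma}

In particular, for $u\in\mathcal U$ the pointwise and distributional values of $\Lambda u$ agree almost everywhere.

\subsection{A kernel and a weight}
Let $\rho(x)=c\exp(-\sqrt{1+|x|^2})$ have integral one, and let $\rho_\eps$ be its rescaling, with $\eps\le1/2$. Then $|\nabla\rho_\eps|\le\rho_\eps/\eps$ and $|D^2\rho_\eps|\le C\rho_\eps/\eps^2$. Let $\bar\nu=\sum_i\nu_i|_{B_1^c}$, a finite measure of mass $|\bar\nu|$, and define the probability density
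\[
\omega=c\sum_{j\ge0}(2|\bar\nu|+1)^{-j}\,\bar\nu^{*j}*\rho .
\]
It satisfies
\begin{equation}\label{eq:omega}
|\nabla\omega|\le\omega,\quad|D^2\omega|\le C\omega,\quad\bar\nu*\omega\le C\omega,\quad C^{-1}\omega\le\rho_\eps*\omega\le C\omega.
\end{equation}
Consequently $\fL_i^*\omega\le C\omega$. This weight takes the place of moment assumptions.

The next lemma will be used in $\X$ and in $\R^{1+d}$.

\begin{lemma}\label{lem:ratio}
Let $n\ge0$ be integrable and not zero, $|r|\le1$, and let $Z$ be a bounded vector-valued function. Put
\begin{align*}
&N=\rho_\eps*n,\qquad R=\rho_\eps*(rn)/N,\qquad Q=\rho_\eps*(Zrn)-R\,\rho_\eps*(Zn),\\
&V(x)=\int|Z(y)-Z(x)|^2\rho_\eps(x-y)n(y)\,dy,\qquad W=\rho_\eps*(r^2n)-R^2N.
\end{align*}
Then $|R|\le1$, $|\nabla R|\le1/\eps$, $0\le W\le N$, and
\[
|Q|+\eps|\nabla Q|\le2\sqrt{VW},\qquad\lim_{\eps\to0}\int W=0.
\]
\end{lemma}

\begin{proof}
With respect to the probability measure $\rho_\eps(x-y)n(y)\,dy/N(x)$, the mean of $r$ is $R(x)$ and its variance is $W/N$. The variance of $Z$ is at most $V/N$. If $\bar Z(x)$ is the mean of $Z$, then
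\begin{align*}
N\nabla R&=\int(r(y)-R(x))\nabla\rho_\eps(x-y)n(y)\,dy,\\
Q&=\int(Z(y)-\bar Z(x))(r(y)-R(x))\rho_\eps(x-y)n(y)\,dy.
\end{align*}
When $Q$ is differentiated, the terms containing $\nabla\bar Z$ and $\nabla R$ vanish, so $\rho_\eps$ is simply replaced by $\nabla\rho_\eps$. The bounds follow from the Cauchy--Schwarz inequality. The function $(s,t)\mapsto s^2/t$ is Lipschitz on $\{|s|\le t\}$, hence $R^2N\to r^2n$ in $L^1$ and $\int W\to0$.
\end{proof}

\section{Hamilton--Jacobi--Bellman equations}\label{sec:hjb}

In this section $(f,g)\in\cR_0$. The comparison principle below holds on any time interval.

\begin{lemma}\label{lem:comp}
Let $u_1,u_2\in\mathcal U$ and $c_1,c_2\in L^\infty(\T)$ satisfy, almost everywhere,
\[
-\dt u_1-\cH(\Lambda u_1)\le f+c_1(t),\qquad-\dt u_2-\cH(\Lambda u_2)\ge f-c_2(t).
\]
Then $u_1(t)-u_2(t)\le\sup(u_1-u_2)(T)+\int_t^T(c_1+c_2)$.
\end{lemma}

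\begin{proof}
Mollify $u_2$ in $x$. By convexity of $\cH$, the function
\[
w=u_1-u_2*\eta_\eps-\int_t^T(c_1+c_2+C\eps)
\]
satisfies $-\dt w\le D\cH(\Lambda u_1)\cdot\Lambda w$ almost everywhere. It is bounded, Lipschitz, and semiconvex in $x$. It suffices to show that $w\le\sup w(T)$.

Choose $r_0^2>2\|w\|_\infty$ and $\vartheta\in C^2_b$ with $\vartheta=|x|^2$ on $B_{r_0}$ and $\vartheta\ge r_0^2$ elsewhere. Put $\vartheta_\delta=\vartheta(\delta\,\cdot)$ and
\[
\bar w(t,y)=\max_x\{w(t,x)-\vartheta_\delta(x-y)\}.
\]
This function is Lipschitz, $w\le\bar w$, and $\bar w(T)\le\sup w(T)$. A maximiser $x$ satisfies $\delta|x-y|<r_0$. At such a point $w(t,\cdot)$ is touched by paraboloids of fixed opening from above and from below. Hence $\nabla w(t,\cdot)$ exists and is Lipschitz on the set of all maximisers, and $y=x-\nabla w(t,x)/(2\delta^2)$.

Lipschitz maps preserve null sets. Therefore, for almost every $(t,y)$, a maximiser $x$ is a point where $w$ has a time derivative and a second order expansion in space, and where the inequality for $w$ holds. There $\fL^aw(t,x)\le\fL^a\vartheta_\delta(x-y)$ for all $a\in A$. Also $\dt\bar w(t,y)=\dt w(t,x)$ if the left side exists. Thus $-\dt\bar w\le K\|\Lambda\vartheta_\delta\|_\infty$ almost everywhere, and we conclude by \eqref{eq:dilate}.
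\end{proof}

\begin{theorem}\label{thm:hjb}
Problem \eqref{eq:hjb} has a unique strong solution $u$. Its supremum and its Lipschitz and semiconvexity constants in $x$ are bounded in terms of $T$, $|\cH(0)|$, and the $C^2_b$ norms of $f(t)$ and $g$. For $s<t$ and every finite measure $\mu\ge0$ there is a flow on $[s,t]$ with $m(s)=\mu$ and
\begin{equation}\label{eq:dp}
\int u(s)\,d\mu\le\int u(t)\,dm(t)+\int_s^t\!\!\int\big(f-\cH^*(\beta)\big)\,dm\,dt'.
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:comp}.

\step{1}{A scheme}
Let $T/\tau$ be an integer and $t_j=j\tau$. Starting from $g$ at time $T$, define
\[
u_j=Su_{j+1}+\tau f(t_j),\qquad S\phi=\max_{a\in A}\{P^a_\tau\phi-\tau\cH^*(a)\}.
\]
The map $S$ is monotone and convex, commutes with translations and with adding constants, and $S0=\tau\cH(0)$. This gives the stated bounds for all $u_j$.

Since $\|P^a_\tau f(t_j)-f(t_j)\|_\infty\le C\tau$, we have
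\[
\|S(\phi+\tau f(t_j))-S\phi-\tau f(t_j)\|_\infty\le C\tau^2.
\]
Take $\phi=Su_{j+1}$ and use that $S$ is non-expansive. We get $\|Su_j-u_j\|_\infty\le\|Su_{j+1}-u_{j+1}\|_\infty+C\tau^2$. As $\|Sg-g\|_\infty\le C\tau$, it follows that $\|u_j-u_{j+1}\|_\infty\le C\tau$. Along a subsequence, the interpolants $u^\tau$ converge locally uniformly to a bounded Lipschitz function $u$ which is semiconvex in $x$.

\step{2}{Flows}
We may assume that $\mu$ is a probability measure. Start a process $Y$ with law $\mu$ at time $s$. On each grid interval $[t_j,t_{j+1}]\subset[s,t]$, let it move with generator $\fL^\alpha$, where $\alpha$ is a measurably chosen maximiser in $Su_{j+1}(Y_{t_j})$. On the incomplete intervals at the ends use $\alpha=D\cH(0)$. Then
\[
\int u^\tau(s)\,d\mu=\mathbb E\Big[u^\tau(t,Y_t)+\int_s^t\big(f(t',Y_{t'})-\cH^*(\alpha_{t'})\big)dt'\Big]+o(1).
\]
Pass to the associated flows and apply Lemma \ref{lem:compact} to obtain \eqref{eq:dp}.

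\step{3}{Supersolution}
Fix $a$ in the range of $D\cH$. Using this constant control in the scheme gives
\[
u(s)\ge P^a_{t-s}u(t)+\int_s^tP^a_{t'-s}\big(f(t')-\cH^*(a)\big)\,dt'.
\]
Hence $-\dt u\ge\fL^au-\cH^*(a)+f$ in distributions. For $a=D\cH(0)$ we find $\fL^au\le C$. The gradient of $u$ is bounded, and semiconvexity gives $\sigma_0^TD^2u\,\sigma_0\ge-CI$ and $\fL_iu\ge-C$. By (A2), all these distributions are bounded functions, so $u\in\mathcal U$. Taking the supremum over $a=D\cH(\xi)$, with $\xi$ in a countable dense set, we get $-\dt u\ge\cH(\Lambda u)+f$ almost everywhere.

\step{4}{Subsolution}
Let $(t,x)$ be a point where $\dt u$ exists and $u(t,\cdot)$ has a second order expansion. Take $\phi\ge u(t,\cdot)$ from Lemma \ref{lem:point}, and let $\mu$ be the Dirac mass at $x$. By \eqref{eq:dp}, \eqref{eq:fp}, and \eqref{eq:bregman},
\[
u(s,x)\le u(t,x)+\int_s^t\!\!\int\big(\cH(\Lambda\phi)+f\big)\,dm\,dt'.
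\]
Divide by $t-s$, let $s\uparrow t$, and use \eqref{eq:holder}. We get $-\dt u\le\cH(\Lambda\phi)+f$ at $(t,x)$. Now let $\Lambda\phi(x)\to\Lambda u(t,x)$.
\end{proof}

From now on we fix a Borel representative of $\Lambda u$ and put $b=D\cH(\Lambda u)$.

\begin{lemma}\label{lem:verif}
Let $(m,\beta)$ be a flow.
\begin{enumerate}[(i)]
\item $J(m,\beta)\le\int u(0)\,dm(0)$, and equality is attained for every initial measure.
\item If $m$ is absolutely continuous, the flow is optimal if and only if $\beta=b$ almost everywhere with respect to $m$.
\item If the flow is optimal and $m(0)=\omega$, then for all $z\in\X$ the function
\[
V_z(t,x)=\int|\beta(t,y)-b(t,x+z)|^2\rho_\eps(x-y)\,m(t,dy)
\]
satisfies $\iint V_z\,dx\,dt\le C(\eps^2+|z|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $J$ is finite. Let $\eta\in W^{2,1}(\X)$ be a probability density. Then $u*\eta$ is Lipschitz in time with values in $C^2_b$, so it may be used as a time-dependent test function in \eqref{eq:fp}. By \eqref{eq:hjb},
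\begin{multline}\label{eq:identity}
\int u(0)*\eta\,dm(0)-\int g*\eta\,dm(T)-\iint\big(f*\eta-\cH^*(\beta)\big)\,dm\,dt\\
=\iiint\eta(y)\,\mathcal B\big(\beta(t,x),\Lambda u(t,x-y)\big)\,dy\,m(t,dx)\,dt.
\end{multline}
Take $\eta=\eta_\eps$ and let $\eps\to0$. Together with \eqref{eq:dp} this proves (\textit{i}). If $m$ is absolutely continuous, the right side tends to $\iint\mathcal B(\beta,\Lambda u)\,dm\,dt$, and (\textit{ii}) follows from \eqref{eq:bregman}.

For (\textit{iii}), take the even kernel $\eta=\frac12(\rho_\eps(\cdot+z)+\rho_\eps(\cdot-z))$. By optimality, the left side of \eqref{eq:identity} equals
\[
\int u(0)(\omega*\eta-\omega)\,dx-\int(g*\eta-g)\,dm(T)-\iint(f*\eta-f)\,dm\,dt.
\]
Since $D^2\omega\in L^1$, this is at most $C\int|y|^2\eta\le C(\eps^2+|z|^2)$. By \eqref{eq:bregman}, the right side is at least $\frac{c_0}2\iint V_z$.
\end{proof}

Under (L$'$) we also need regularity in time. Put
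\begin{equation}\label{eq:w}
\Phi(t)=g+\int_t^Tf,\qquad w=u-\Phi,\qquad\psi=\Lambda\Phi,
\end{equation}
so that $-\dt w=\cH(\Lambda w+\psi)$ and $w(T)=0$. For $(f,g)\in\cR_1$ the function $\psi$ is in $W^{2,\infty}(\T\times\X)$. We write $b=(v,\theta)$, where $v$ is the drift and $\theta\in[\kappa,K]$ is the time change rate. In the next lemma and in all arguments under (L$'$), the symbols $D$ and $\dv$ applied to functions of $(t,x)$ act in both variables.

\begin{lemma}\label{lem:time}
Assume {\rm(L$'$)} and $(f,g)\in\cR_1$. Then $w$ is semiconvex in $(t,x)$. There is a convex function $G$ on $\R^{1+d}$, with bounded Lipschitz gradient, such that
\begin{equation}\label{eq:Z}
Z:=\frac{(1,v)}{\theta}=DG\big(Dw+(0,\nabla\Phi)\big).
\end{equation}
Moreover, $DZ$ is a measure and $\int_{\T\times\X}\omega\,d|DZ|<\infty$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:comp} after adding $\Phi$ to the functions being compared. The function $\cH(\psi(T,\cdot))$ is in $W^{2,\infty}$. Therefore $(T-t)\cH(\psi(T,x))$ solves the equation for $w$ up to an error $C(T-t)$, and
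\[
|w(T-s,x)-s\,\cH(\psi(T,x))|\le Cs^2.
\]
Let $h=(s,y)$ with $s\ge0$, and $\tilde w=\frac12(w(\cdot+h)+w(\cdot-h))$ on $[s,T-s]\times\X$. The last estimate gives $\tilde w\ge w-C|h|^2$ at time $T-s$. Convexity of $\cH$ gives $-\dt\tilde w\ge\cH(\Lambda\tilde w+\psi)-C|h|^2$. Hence $\tilde w\ge w-C|h|^2$ everywhere, which is semiconvexity.

By (A2), the relation $q+\cH(p,-G(q,p))=0$ defines a function $G$. Its epigraph is $\{(q,p,\ell):q+\cH(p,-\ell)\le0\}$, so $G$ is convex. Its gradient is $(1,D_p\cH)/\partial_\ell\cH$ evaluated at $(p,-G)$, which is bounded and Lipschitz. Equation \eqref{eq:hjb} reads $\fL u=-G(\dt w,\nabla u)$, and \eqref{eq:Z} follows.

Finally, $|D^2w|\le C(\Delta_{t,x}w+C)$ as measures. Integrate against $\chi(t)\omega(x)$, where the cutoffs $\chi\uparrow1$ satisfy $\int|\chi'|\le2$, and integrate by parts once. This gives $\int\omega\,d|D^2w|<\infty$. The claim for $DZ$ follows because $DG$ and $\nabla\Phi$ are Lipschitz.
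\end{proof}

\section{Fokker--Planck equations}\label{sec:fp}

Fix $(f,g)\in\cR$. We first work with the initial density $\omega$, and pass to general initial measures in Section \ref{sec:initial}.

Under (L$''$) we may assume that $\nu_i^s$ is carried by $B_1$. Let $\nabla_e$ and $D^2_e$ denote first and second derivatives along the columns of $\sigma_0,\dots,\sigma_k$. Then
\begin{equation}\label{eq:split}
a\cdot\Lambda\phi=\lambda(a)\cdot\nabla\phi+\gamma(a):D^2_e\phi+\sum_ia_i(\mathcal S_i\phi+\mathcal J_i\phi),
\end{equation}
where $\lambda$ is linear, $\gamma(a)=\mathrm{diag}(a'',a_1I,\dots,a_kI)$, and
\[
\mathcal S_i\phi=\tfrac12\int(\delta_z\phi+\delta_{-z}\phi)\,\nu_i^s(dz),\qquad\mathcal J_i\phi=\int\delta_z\phi\,\nu_i^f(dz).
\]
Note that $\gamma(a)\ge\kappa I$ for $a\in A$.

\subsection{Existence}

\begin{proposition}\label{prop:entropy}
Assume {\rm(L$''$)} and let $(m,\beta)$ be an optimal flow from $\omega$. Then every $m(t)$ is absolutely continuous, $\beta=b$, and $\nabla_em=\Psi m$ with $\iint|\Psi|^2m<\infty$.
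\end{proposition}

\begin{proof}
Put $M=\rho_\eps*m$ and $B=\rho_\eps*(\beta m)/M$. Then $B$ takes values in $A$ and $\dt M=\Lambda^*(BM)$.

\step{1}{Bounds for fixed $\eps$}
In $\dt M$, the gain term from the jumps with $|z|\ge1$ lies between $0$ and $K\bar\nu*M$. All other terms are bounded by $C_\eps M$. Hence
\[
-C_\eps M\le\dt M\le C_\eps M+K\bar\nu*M.
\]
Iterating and using \eqref{eq:omega}, we find $C_\eps^{-1}\omega\le M\le C_\eps\omega$. Thus $h=M/\omega$ satisfies $\log h(t)\in C^2_b$, which justifies the computations below.

\step{2}{Differences of $B$}
Jensen's inequality gives $|B(x)-b(x+z)|^2M(x)\le V_z(x)$. Also $M\nabla B=\int(\beta(y)-B(x))\nabla\rho_\eps(x-y)\,m(dy)$, so $|\nabla B|^2M\le V_0/\eps^2$. Let
\[
I_z(t)=\int|\delta_zB|^2\min\{M,M(\cdot+z)\}\,dx.
\]
We claim that
\begin{equation}\label{eq:Bdiff}
\iint|\nabla B|^2M\le C,\qquad\int_0^TI_z\,dt\le C|z|^2.
\end{equation}
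The first bound is Lemma \ref{lem:verif}(\textit{iii}). For $|z|\le\eps$ it implies the second, since $|\nabla\log M|\le1/\eps$. For $|z|>\eps$, compare both $B(x)$ and $B(x+z)$ with $b(x+z)$. This gives $I_z\le2\int(V_z+V_0)$, and we apply Lemma \ref{lem:verif}(\textit{iii}) again.

\step{3}{Entropy}
Let $\mathcal E=\int M\log h\ge0$. Then $\mathcal E(0)\le C$ and $\mathcal E'=\int MB\cdot\Lambda\log h$. We estimate the terms in \eqref{eq:split}. The jumps with $|z|\ge1$ contribute at most
\[
K\iint M(x)\frac{h(x+z)}{h(x)}\,\bar\nu(dz)\,dx=K\int h\,(\bar\nu*\omega)\le C.
\]
In the remaining terms we may replace $\log h$ by $\log M$ at the cost of a constant, because $\log\omega$ has bounded first and second derivatives. After integration by parts, the local terms are at most
\[
-\frac\kappa2\int\frac{|\nabla_eM|^2}{M}+C+C\int|\nabla B|^2M.
\]

For the small jumps, write $s=B_i(x)$, $s'=B_i(x+z)$, $M=M(x)$, and $M'=M(x+z)$. We use two inequalities:
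\begin{align}
-(s'M'-sM)\log(M'/M)&\le\kappa^{-1}|s-s'|^2\min\{M,M'\},\label{eq:sym}\\
sM\log(M'/M)&\le s'M'-sM+C|s-s'|\min\{M,M'\}.\label{eq:fv}
\end{align}
The left side of \eqref{eq:sym} is positive only if $M'/M$ lies between $1$ and $s/s'$. In that case its two factors are bounded by $|s-s'|\min\{M,M'\}$ and $|s-s'|/\kappa$. Inequality \eqref{eq:fv} is clear if $M'\le M/e$. Otherwise it follows from
\[
\log\frac{M'}{M}\le\frac{s'M'}{sM}-1+\log\frac{s}{s'}.
\]

By symmetry and \eqref{eq:sym},
\[
\int B_iM\,\mathcal S_i\log M=-\frac12\iint\delta_z(B_iM)\,\delta_z\log M\,dx\,\nu_i^s(dz)\le C\int I_z\,\nu_i^s(dz).
\]
Since $\int(s'M'-sM)\,dx=0$, inequality \eqref{eq:fv} bounds the contribution of the small jumps in $\mathcal J_i$ by $C\int_{B_1}I_z^{1/2}\,\nu_i^f(dz)$. We integrate in time and use \eqref{eq:Bdiff} and (L$''$):
\[
\sup_t\mathcal E(t)+\iint\frac{|\nabla_eM|^2}{M}\le C.
\]

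\step{4}{The limit}
The entropy bound makes $h(t)$ uniformly integrable with respect to $\omega$. So $m(t)$ is absolutely continuous, and $\beta=b$ by Lemma \ref{lem:verif}(\textit{ii}). For test functions $\varphi$, the inequality $|\iint M\nabla_e\varphi|\le C(\iint\varphi^2M)^{1/2}$ passes to the limit. The Riesz representation theorem then gives $\Psi$.
\end{proof}

Under (L$'$), put $n=\theta m$. The Fokker--Planck equation with coefficient $b$ becomes
\begin{equation}\label{eq:stat}
\dv(Zn)=\fL^*n\qquad\text{on }\T\times\X.
\end{equation}

\begin{proposition}\label{prop:bounded}
Assume {\rm(L$'$)}. There is an optimal flow $(m,b)$ from $\omega$ with $m\le C\omega$. The constant is uniform for $(f,g)$ in bounded subsets of $\cR_1$.
\end{proposition}

\begin{proof}
Mollify $G$, $w$, and $\Phi$ in \eqref{eq:Z}, rescaling time slightly so that the results are defined on $[0,T]\times\X$. We obtain smooth, uniformly bounded fields $Z^\eps=(1,v^\eps)/\theta^\eps$ with $\theta^\eps\in[\kappa,K]$. Along a sequence, $Z^\eps\to Z$ almost everywhere. The Hessian of the mollified $G$ lies between $0$ and $CI$, and that of the mollified $w$ is bounded below. Hence
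\[
\dv Z^\eps\ge-C.
\]

Let $P_t$ be the semigroup of $\fL$, and $\fL_\eps=(P_\eps-I)/\eps$. From $\fL^*\omega\le C\omega$ we get $P_\eps^*\omega\le e^{C\eps}\omega$, so $\fL_\eps^*\omega\le C\omega$. Consider $\dv(Z^\eps n)=\fL_\eps^*n$ with $n(0)=\theta^\eps(0)\omega$, that is,
\[
\dt n+v^\eps\cdot\nabla n+\theta^\eps\big(\dv Z^\eps+\eps^{-1}\big)n=\eps^{-1}\theta^\eps P_\eps^*n.
\]
By \eqref{eq:omega}, $Ke^{C_1t}\omega$ is a supersolution for some $C_1$ independent of $\eps$. Solve along characteristics and iterate the right side, starting from zero. The iterates increase to a solution $n^\eps$ with $0\le n^\eps\le C\omega$.

A weak-$*$ limit $n$ of $n^\eps$ satisfies
\[
\int\varphi(0)\,\omega+\iint(Z\cdot D\varphi+\fL\varphi)\,n=0\qquad\text{for }\varphi\in C_c^\infty([0,T)\times\X).
\]
Thus $m=n/\theta$ has a weakly continuous version, and $(m,b)$ is a flow from $\omega$. It is optimal by Lemma \ref{lem:verif}(\textit{ii}).
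\end{proof}

\subsection{Uniqueness}
For two absolutely continuous solutions $m^1,m^2$ we write
\[
m=m^1+m^2,\qquad m^1-m^2=rm,\qquad|r|\le1.
\]
Our aim is to show that $\int r^2m\,dx=0$.

\begin{proposition}\label{prop:uniq2}
Assume {\rm(L$''$)}. All optimal flows from $\omega$ have the same curve $m$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:entropy}, two such flows have the form $(m^1,b)$ and $(m^2,b)$. Apply Lemma \ref{lem:ratio} at each time with $n=m(t)$ and $Z=b(t)$. By Lemma \ref{lem:verif}(\textit{iii}) and dominated convergence,
\begin{equation}\label{eq:VW}
\iint V\le C\eps^2,\qquad\iint W\to0.
\end{equation}
Put $B=\rho_\eps*(bm)/N$ and $\Gamma^a(R)=\fL^a(R^2)-2R\fL^aR$. The bounds in Step 1 of the previous proof under (L$''$) allow us to differentiate:
\[
\frac d{dt}\int R^2N=\int2\Lambda R\cdot\rho_\eps*(brm)-\Lambda(R^2)\cdot BN=2\int Q\cdot\Lambda R-\int\Gamma^B(R)\,N.
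\]
Here $\Gamma^B(R)\ge\kappa\sum_i\int|\delta_zR|^2\,\nu_i^s(dz)$. We expand $Q\cdot\Lambda R$ by \eqref{eq:split} and estimate the time integral of each term.

\step{1}{Terms of order at most one}
We have $|\nabla R|+|\mathcal J_iR|\le C/\eps$. By \eqref{eq:VW}, $\iint|Q|=o(\eps)$. So these terms tend to zero.

\step{2}{Second order terms}
Integration by parts and \eqref{eq:VW} give
\[
\iint\Big|\nabla Q\Big|\,|\nabla_eR|\le\frac C\eps\iint\sqrt{VW}\,|\nabla_eR|\le C\Big(\iint|\nabla_eR|^2W\Big)^{1/2}
\]
as a bound for these terms, up to a constant. By Proposition \ref{prop:entropy}, $|\nabla_em^1|+|\nabla_em^2|=\Psi m$ with $\Psi\in L^2(m)$. Differentiating the quotient $R$, we find $N|\nabla_eR|\le2\rho_\eps*(\Psi m)$. Split $\Psi$ at a level $j$, and use Jensen's inequality and $W\le N$:
\[
\iint|\nabla_eR|^2W\le8j^2\iint W+8\iint_{\{\Psi>j\}}\Psi^2m.
\]
The right side vanishes when first $\eps\to0$ and then $j\to\infty$.

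\step{3}{Symmetric jumps}
By symmetry,
\[
\int Q_i\,\mathcal S_iR=\int_{|z|>\eps}\!\int Q_i\,\delta_zR\,dx\,\nu_i^s(dz)-\frac12\int_{|z|\le\eps}\!\int\delta_zQ_i\,\delta_zR\,dx\,\nu_i^s(dz).
\]
Lemma \ref{lem:ratio} gives $\int|Q|^2/N\le C\int V$. For $|z|\le\eps$, it also gives $\int|\delta_zQ|^2/N\le C|z|^2\eps^{-2}\int V$, because $|\nabla\log N|\le1/\eps$. By Young's inequality,
\[
2\int Q_i\,\mathcal S_iR\le\kappa\iint|\delta_zR|^2N\,dx\,\nu_i^s(dz)+\frac C{\eps^2}\int V\,dx\int(|z|\wedge\eps)^2\,\nu_i^s(dz).
\]
The first term is absorbed by $\int\Gamma^B(R)N$. The time integral of the second tends to zero by \eqref{eq:VW} and dominated convergence.

\smallskip
Since $R(0)=0$, we conclude that $\int r^2m(t)=\lim_{\eps\to0}\int R^2N(t)\le0$ for every $t$.
\end{proof}

\begin{proposition}\label{prop:uniq1}
Assume {\rm(L$'$)}. There is at most one flow $(m,b)$ from $\omega$ such that $m\le C\omega$ for some $C$.
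\end{proposition}

\begin{proof}
Let $m^1,m^2$ be two such solutions and $n=\theta m$. Both $n$ and $rn$ solve \eqref{eq:stat}.

\step{1}{Translations in space-time}
Let $0\le\chi\in C_c^\infty(\T)$ and $h=(s,y)$, with $|s|$ small compared with the distance from the support of $\chi$ to $\{0,T\}$. Superscripts $\pm$ denote translation by $\pm h$. Put $w_h=w^++w^--2w$. By the equation for $w$ and \eqref{eq:bregman},
\begin{align*}
-\dt w_h-b\cdot\Lambda w_h&=\mathcal B(b,\Lambda u^+)+\mathcal B(b,\Lambda u^-)+b\cdot(\psi^++\psi^--2\psi)\\
&\ge c_0|b^+-b|^2-C|h|^2.
\end{align*}
As $m$ is absolutely continuous, we may test its equation with $\chi w_h$, after mollifying in $x$ and passing to the limit. We get
\[
c_0\iint\chi|b^+-b|^2m\le C|h|^2+C\iint|\chi'|\,|w_h|\,\omega.
\]
By Lemma \ref{lem:time}, $|w_h|\le w_h+C|h|^2$. Bound $|\chi'|$ by a smooth cutoff $\chi_1$ and move the second difference from $w$ to $\chi_1\omega\in W^{2,1}$. The last integral is then at most $C|h|^2$. Since $Z$ is a Lipschitz function of $b$,
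\begin{equation}\label{eq:shift}
\iint\chi\,|Z(\cdot+h)-Z|^2n\le C_\chi|h|^2.
\end{equation}
Extend $n$ and $Z$ by zero outside $\T\times\X$. Then \eqref{eq:shift} holds for all $h$, because its left side is bounded.

\step{2}{Monotonicity}
Apply Lemma \ref{lem:ratio} in $\R^{1+d}$. Using \eqref{eq:shift} with a larger cutoff for small $|s|$, and the trivial bound for other $s$, we obtain $\iint\chi V\le C\eps^2$. Hence
\[
\iint\chi\,|Q|\,|DR|\le\frac C\eps\Big(\iint\chi V\Big)^{1/2}\Big(\iint W\Big)^{1/2}\to0.
\]
Convolve the equations for $rn$ and $n$ with $\rho_\eps$. The operator $\fL^*$ commutes with the convolution. The source terms at $t=0$ and $t=T$ tend to zero in $L^1$ on the support of $\chi$. Multiply the two equations by $2\chi R$ and $\chi R^2$, integrate, and subtract:
\begin{multline*}
\iint\chi'\big(2R\,\rho_\eps*(rm)-R^2\rho_\eps*m\big)+2\iint\chi\,Q\cdot DR\\
=\iint\chi\big(\fL(R^2)-2R\fL R\big)N+o(1).
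\end{multline*}
The integral on the right is non-negative. Along a sequence, $R\to r$ almost everywhere on $\{m>0\}$. So $\iint\chi'r^2m\ge0$, which means that $t\mapsto\int r^2m\,dx$ is essentially non-increasing on $\T$.

\step{3}{The initial trace}
The function $\zeta=rn$ has zero initial data and $|\zeta|\le C\omega$. Extend it by zero to $t<0$, and now extend $Z$ by even reflection. Then $\dv(Z\zeta)=\fL^*\zeta$ across $t=0$, and $|DZ|$ does not charge $\{t=0\}$.

In this step the subscript $\eps$ denotes convolution with $\eta_\eps$ in $(t,x)$. Let $\eps<\tau<T/4$, and let $\chi(t)$ be $1$ for $t\le\tau$, $0$ for $t\ge2\tau$, and affine in between. Test the mollified equation with $2\chi\zeta_\eps$ and use $\int\zeta_\eps\fL\zeta_\eps\,dx\le0$. This gives
\[
\iint|\chi'|\,(1/\theta)_\eps\,\zeta_\eps^2\le\iint\chi\zeta_\eps^2\,|\dv Z_\eps|+2\iint|(Z\zeta)_\eps-Z_\eps\zeta_\eps|\,|D(\chi\zeta_\eps)|.
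\]
We have $|D(\chi\zeta_\eps)|\le C/\eps$, and at a point $X=(t,x)$,
\[
|(Z\zeta)_\eps-Z_\eps\zeta_\eps|(X)\le C\omega(x)\int|Z(X')-Z_\eps(X)|\,\eta_\eps(X-X')\,dX'.
\]
By the usual estimate for translates of BV functions, both terms on the right are at most $C\int_{\{|t|<3\tau\}}\omega\,d|DZ|$. Let $\eps\to0$ and then $\tau\to0$. Lemma \ref{lem:time} gives
\[
\frac1\tau\int_\tau^{2\tau}\!\!\int\zeta^2\,dx\,dt\to0.
\]
Since $r^2m\le|\zeta|/\kappa\le C\omega$, the same averages of $\int r^2m\,dx$ tend to zero. By Step 2, $r^2m=0$.
\end{proof}

\subsection{General initial measures}\label{sec:initial}

\begin{proof}[Proof of Theorem \ref{thm:control}]
The first assertions are Theorem \ref{thm:hjb} and Lemma \ref{lem:verif}(\textit{i}). Let $\bar m$ be the absolutely continuous optimal curve from $\omega$ given by Proposition \ref{prop:entropy} or \ref{prop:bounded}.

\prt{i}
Fix $\varphi\in C_c^\infty(\T\times\X)$ and write $\langle\varphi,m\rangle=\iint\varphi\,dm\,dt$. For $|\lambda|\le1$, let $u^\lambda$ solve \eqref{eq:hjb} with $f+\lambda\varphi$ in place of $f$. By Lemma \ref{lem:verif}(\textit{i}), $\lambda\mapsto u^\lambda(0,x)$ is convex and Lipschitz, uniformly in $x$. Let $\partial^-(x)\le\partial^+(x)$ be its one-sided derivatives at $0$, and $U(\lambda)=\int u^\lambda(0)\,\omega$.

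Choose optimal flows $m^\lambda$ from $\omega$ for the perturbed data. Under (L$'$) we take those of Proposition \ref{prop:bounded}, so that $m^\lambda\le C\omega$ uniformly. By Lemma \ref{lem:compact}, every limit as $\lambda\to0$ is optimal for $(f,g)$. By Proposition \ref{prop:uniq2}, or by Lemma \ref{lem:verif}(\textit{ii}) and Proposition \ref{prop:uniq1}, it equals $\bar m$.

Optimality of $m^\lambda$ gives $U(0)\ge U(\lambda)-\lambda\langle\varphi,m^\lambda\rangle$. Letting $\lambda\to0$ from each side, we find
\[
\int\partial^+\omega\le\langle\varphi,\bar m\rangle\le\int\partial^-\omega.
\]
Thus $\partial^+=\partial^-$ outside a null set. Let $E$ be the union of these null sets over a countable family of functions $\varphi$ which is dense in $C_0(\T\times\X)$.

Suppose that $m_0(E)=0$ and $m$ is optimal from $m_0$. Then
\[
\int u^\lambda(0)\,dm_0\ge\int u(0)\,dm_0+\lambda\langle\varphi,m\rangle
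\]
for both signs of $\lambda$. Hence $\langle\varphi,m\rangle=\int\partial^+\,dm_0$ for every $\varphi$ in the family, and this determines $m$.

\prt{ii}
Write $m_0=\sum_{j\ge0}m_0^j$ with $m_0^j=\min\{(m_0-j\omega)^+,\omega\}$. Take optimal flows $m^j$ from $m_0^j$ and $\tilde m^j$ from $\omega-m_0^j$. Their sum is optimal from $\omega$, so $m^j+\tilde m^j=\bar m$ by part (\textit{i}). Therefore $m^j(t)$ is absolutely continuous, and its coefficient is $b$ by Lemma \ref{lem:verif}(\textit{ii}). So $\sum_jm^j$ is a non-negative $L^1$ solution starting from $m_0$. By Lemma \ref{lem:verif}(\textit{ii}) every such solution is optimal, and by part (\textit{i}) there is only one.
\end{proof}

\section{The mean field game system}\label{sec:mfg}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\prt{i}
Let $\mathcal S\subset\mathcal C$ be the set of curves $m$ of all flows from $m_0$. It is non-empty, convex, and compact by Lemma \ref{lem:compact}. For $\mu\in\mathcal S$, let $\mathcal K(\mu)\in\mathcal S$ be the optimal curve for the data $(\cF(\mu),\cG(\mu(T)))$. It is unique by Theorem \ref{thm:control}.

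If $\mu_j\to\mu$, the data converge uniformly by (A4). By Lemma \ref{lem:compact}, every limit of the corresponding optimal flows is optimal for the limit data. Hence $\mathcal K(\mu_j)\to\mathcal K(\mu)$. Schauder's theorem gives a fixed point $m$. By Theorem \ref{thm:control}(\textit{ii}), $m$ and the corresponding strong solution $u$ solve \eqref{eq:mfg}.

\prt{ii}
Let $(u_1,m_1)$ and $(u_2,m_2)$ be solutions, with feedbacks $b_i$ and gain functionals $J_i$. By Lemma \ref{lem:verif}(\textit{ii}), both brackets in
\[
\big[J_1(m_1,b_1)-J_1(m_2,b_2)\big]+\big[J_2(m_2,b_2)-J_2(m_1,b_1)\big]
\]
are non-negative. The control costs cancel, and what remains is the sum of the two integrals in (A5). So both brackets vanish, and $(m_2,b_2)$ is optimal for $J_1$. Theorem \ref{thm:control} gives $m_1=m_2$, and then $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
\step{1}{Truncation}
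Let $F_R$ equal $F$ on $[-R,R]$, with the affine $C^1$ extension outside. Let $H_R=\chi H+C_R\,\vartheta(|p|)$, where $\chi$ is a cutoff equal to $1$ on $B_{R+1}$ and supported in $B_{R+2}$, $\vartheta''=\mathbf 1_{[R,R+2]}$, and $\vartheta=0$ on $[0,R]$. For large $C_R$ the function $H_R$ is convex, and $\cH=H_R+F_R$ satisfies (A1) and (A2). Any two solutions of \eqref{eq:one} solve the truncated problem for large $R$. So uniqueness follows from Theorem \ref{thm:general}.

\step{2}{A bound independent of $R$}
Let $(u,m)$ solve the truncated problem. Below, $R$ is large and constants do not depend on it. By Theorem \ref{thm:hjb}, $|\nabla u|\le C$ and $\fL u\ge-C$. It remains to bound
\[
z(t)=\operatorname*{ess\,sup}_{(t,T)\times\X}\fL u.
\]
In the notation \eqref{eq:w}, $|\psi|+|\dt\psi|\le C$. Comparing $u$ with $\Phi$ gives $w(T-s)\le Cs$. For small $s>0$, the function $\tilde w=w(\cdot+s,\cdot)$ satisfies
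\[
-\dt\tilde w\ge\cH(\Lambda\tilde w+\psi)-Cs\big(1+F_R'(z(t)+Cs)\big).
\]
Compare $w$ with $\tilde w$ by Lemma \ref{lem:comp}, divide by $s$, and let $s\to0$. Since $-\dt w=H(\nabla u)+F_R(\fL u)$, we obtain
\[
F_R(z(t))\le C+C\int_t^TF_R'(z(t'))\,dt'=:F_R(y(t)).
\]
Then $z\le y$ and $-F_R'(y)\,y'=CF_R'(z)\le CF_R'(y)$, so $y\le y(T)+CT$. Also $y(T)\le C$, because $F_R(\ell)\ge F(0)+F'(0)\ell$. Thus $|\Lambda u|\le C$, and for large $R$ the pair $(u,m)$ solves \eqref{eq:one}.
\end{proof}

\appendix
\section{Proof of a technical result}\label{app:technical}

\begin{proof}[Proof of Lemma \ref{lem:point}]
After translating and subtracting a function in $C_c^\infty$, we may assume that $x=0$ and $w(y)=o(|y|^2)$. Put $w_\eps=w*\eta_\eps$. On $B_\eps$ we have $D^jw_\eps=o(\eps^{2-j})$ for $j=0,1,2$. Outside $B_\eps$ we have $|w_\eps(z)|\le C(1\wedge|z|^2)$. So the local terms of $\Lambda w_\eps(0)$ tend to zero, and the integrands of the nonlocal terms are bounded by $C(1\wedge|z|^2)$. Dominated convergence gives the first claim.

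Given $\delta>0$, choose $r\le1/2$ with $|w|\le\delta|y|^2$ on $B_{2r}$. Choose $\tilde w\in C_b^\infty$ with $|\tilde w-w|\le\delta r^2$, and a cutoff $\chi$ equal to $1$ on $B_r$ and supported in $B_{2r}$. Then
\[
\phi=\chi\,\delta|y|^2+(1-\chi)(\tilde w+\delta r^2)
\]
satisfies $0\le\phi-w\le2\delta(1\wedge|y|^2)$. Hence $|\Lambda\phi(0)-\Lambda w(0)|\le C\delta$.
\end{proof}

\section{The examples}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
\prt{i}
Let $F(\ell)=2\ell+|\ell|^{1+\gamma}/(1+\gamma)$ for $|\ell|\le1$, with the affine $C^1$ extension outside. Put $q(y)=y^2e^{-y^2}$ and $U'=q^{1/(1+\gamma)}$, so that $U\in C^2_b$. Then $u(t,x)=U(x-2t)$ is a classical solution of \eqref{eq:hjb} with $f=-q(x-2t)/(1+\gamma)$ and $g=u(T)$.

In the variable $y=x-2t$, the feedback equation $\dot x=F'(\partial_xu)$ reads $\dot y=q(y)^{\gamma/(1+\gamma)}$. The right side vanishes at $0$ to order $2\gamma/(1+\gamma)<1$. So all trajectories starting in some interval $(-\delta,0)$ reach $0$ before time $T$. They can either stay there or pass through without delay. The two choices transport $m_0$ to different solutions of \eqref{eq:fp}. Testing with $u$ shows that both are optimal.

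\prt{ii}
Let $F(-1)=0$ and $F'(\ell)=\min\{(\ell+1)^+,2\}$. Let $U$ be $\pi$-periodic with $U''=\frac\pi2|\sin x|-1$. Then $u=U$ solves \eqref{eq:hjb} with $f=-\frac{\pi^2}8\sin^2x$ and $g=U$. It is the only strong solution, since the proof of Lemma \ref{lem:comp} works with $\kappa=0$. The feedback is $b=\frac\pi2|\sin x|$.

Let $\phi_\delta$ be $\pi$-periodic, with $\phi_\delta(0)=\phi_\delta(\pi)=0$ and $\phi_\delta''=-1/(\sin x+\delta)$ on $(0,\pi)$. Then $0\le\phi_\delta\le C_*$, with $C_*$ independent of $\delta$. Since $b$ vanishes linearly at the corners of $\phi_\delta$, the functions $b\,(\phi_\delta*\eta_\eps)''$ are bounded uniformly in $\eps$. They converge almost everywhere to $-b/(|\sin x|+\delta)$. For an absolutely continuous solution $m$ of mass one, \eqref{eq:fp} therefore gives
\[
\frac\pi2\int_0^T\!\!\int\frac{|\sin x|}{|\sin x|+\delta}\,m\,dx\,dt\le C_*.
\]
Letting $\delta\to0$, we get $T\le2C_*/\pi$.
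\end{proof}

\end{document}
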